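\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Expanding Gowdy spacetimes on torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expanding vacuum Gowdy spacetimes, of any dimension, whose Cauchy surface is an arbitrary torus bundle over a circle. We show that they are future causally geodesically complete, and that their energy converges at an optimal rate which is set by the Jordan form of the holonomy. In spacetime dimensions four and five, the curvature decays quadratically in proper time.
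\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

There are few classes of inhomogeneous, spatially compact vacuum spacetimes whose future can be described without a smallness assumption. The best known is that of Gowdy \cite{Gowdy}, in which space is fibered over a circle by flat tori. We first recall what is known about it.

When space is $T^3$ and $T^2$ acts globally, the Einstein equations reduce to a damped wave map from a cylinder to the hyperbolic plane. Moncrief proved global existence \cite{Moncrief}. Ringstr\"om proved that the energy of the wave map is $O(t^{-1})$ and that the spacetime is future causally geodesically complete, and he found the asymptotics of the map \cite{R1}. He went on to verify, for these spacetimes, the quadratic curvature decay which Anderson had assumed in his work on geometrization by the Einstein flow \cite{Anderson,R2}. The same decay fails for Bianchi VIII solutions \cite{R2}. In \cite{R3} the energy estimate was extended to a class of equations for periodic fields which includes the Einstein-Maxwell case.

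If the torus action is only local then the bundle can have a holonomy $H \in \SL(2,\Z)$, and space can be a Nil or Sol manifold. Rendall constructed constant mean curvature foliations for such spacetimes \cite{Rendall}; see also Tanimoto \cite{Tanimoto}. For higher-dimensional tori, Narita proved global existence \cite{Narita}. Lott allowed both a general dimension and a holonomy, and used monotone energies to obtain integral information about late times \cite{Lott}.

To our knowledge, the completeness and the decay rates have remained open for general bundles, even for three-dimensional Nil and Sol manifolds. The fiber metrics form a twisted loop in a symmetric space, which need not shrink to a point. If $H$ is not diagonalizable then there is no loop of least energy for it to approach. In this paper we prove completeness, and find the decay rate of the energy, for every bundle in every dimension. The rate can be slower than $t^{-1}$ once the spacetime dimension is at least five.

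To state the results, let $m \ge 2$ and $H \in \SL(m,\Z)$. A {\em Gowdy spacetime with holonomy $H$} is a smooth vacuum metric
\begin{equation} \label{1.1}
g = e^{2\eta} (-dt^2 + d\theta^2) + t^{2/m} G_{ab} \, dx^a dx^b, \qquad t \in [1,\infty),
\end{equation}
whose time slices are the $T^m$-bundle over $\R/\Z$ defined by $H$. Here $\eta(t,\theta)$ has period one in $\theta$, while $G(t,\theta)$ is positive definite with determinant one, and
\begin{equation} \label{1.2}
G(t,\theta+1) = H^T G(t,\theta) H.
\end{equation}
We call the spacetime {\em locally homogeneous} if its local isometries are transitive on each time slice. The energy is
\begin{equation} \label{1.3}
E(t) = \frac14 \int_0^1 \Tr \left( (G^{-1} G_t)^2 + (G^{-1} G_\theta)^2 \right) d\theta.
\end{equation}

Let $\lambda_1, \ldots, \lambda_m$ be the eigenvalues of $H$ and let $N$ be the logarithm of its unipotent part. Define $\ell \ge 0$ and $d$ by
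\begin{equation} \label{1.4}
\ell^2 = \sum_i (\log |\lambda_i|)^2, \qquad d = \min \{ k \ge 2 \, : \, N^k = 0 \}.
\end{equation}
Thus $d$ is the size of the largest Jordan block, except that $d=2$ when $H$ is diagonalizable.

\begin{thm} \label{thm1}
Consider a Gowdy spacetime with holonomy $H$.
\begin{enumerate}
\item[(i)] There is a $C < \infty$ so that $0 \le E(t) - \ell^2 \le C t^{-2/d}$.

\item[(ii)] Suppose that $d \ge 3$. The quantity
\begin{equation} \label{1.5}
J = t \int_0^1 \Tr \left( G^{-1} G_t N^{d-1} \right) d\theta
\end{equation}
is constant in $t$, and is nonzero for an open dense set of initial data. If $J \neq 0$ then $E(t) - \ell^2 \ge c t^{-2/d}$ for some $c > 0$.

\item[(iii)] If $H$ is diagonalizable over $\mathbb C$ then there are a positive definite matrix $G_\infty$ and commuting real matrices $Z, Q$ so that, uniformly in $\theta$,
\[
\dist \left( G(t,\theta), \, (t^Q e^{\theta Z})^T G_\infty \, t^Q e^{\theta Z} \right) = O(t^{-1/2}).
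\]
The distance is that of the symmetric space $\SL(m,\R)/\mathrm{SO}(m)$.

\item[(iv)] If $\ell = 0$ and the spacetime is not locally homogeneous then $\limsup_{t \to \infty} tE(t) > 0$. If in addition $d = 2$ then $\liminf_{t \to \infty} tE(t) > 0$.
\end{enumerate}
\end{thm}

\begin{remark}
When $m=2$ and $H=I$, Theorem \ref{thm1} is contained in \cite{R1}. In view of \cite{R3}, we do not claim part (i) as new when $H=I$. As in those papers, we prove (i) by adding a correction term to the energy. Our correction is built from the flag $\ker N \subset \ker N^2 \subset \cdots$, whose length produces the exponent.
\end{remark}

\begin{remark}
Part (iv) comes from an adiabatic invariant. It is an action integral over a ring of solutions, as in Kruskal's theory of nearly periodic systems \cite{Kruskal}. We construct the ring by interpolating the given solution at unit time steps. This device is borrowed from stroboscopic averaging; compare \cite{GV}.
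\end{remark}

Our second theorem concerns the spacetime geometry. Let $\tau$ be the Lorentzian distance from the slice $\{t=1\}$. Let $|\Rm|$ be the Euclidean norm of the curvature components, in an orthonormal frame containing $e^{-\eta} \partial_t$.

\begin{thm} \label{thm2}
Consider a Gowdy spacetime with holonomy $H$.
\begin{enumerate}
\item[(i)] It is future causally geodesically complete.
\item[(ii)] Suppose that $d \le 3$, or that $\ell = 0$ and $J \neq 0$. Then $\tau^2 |\Rm|$ is bounded. Unless the spacetime is locally homogeneous, $\tau^2 |\Rm|$ tends to zero uniformly as $t \to \infty$.
\end{enumerate}
\end{thm}

\begin{remark}
The condition $d \le 3$ holds for every bundle in spacetime dimensions four and five, and for diagonalizable holonomy in every dimension. We do not know whether the curvature bound holds for all solutions when $d \ge 4$.
\end{remark}

Section \ref{sec2} proves parts (i)-(iii) of Theorem \ref{thm1} and Section \ref{sec3} proves part (iv). Theorem \ref{thm2} is proved in Section \ref{sec4}. Each section opens with an outline.

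Constants $c, C > 0$ may depend on the solution. We write $O(t^{-\infty})$ for a quantity that decays faster than every power of $t$. An unlabelled integral is over $\theta \in [0,1]$.

\section{Decay of the energy} \label{sec2}

Subsection \ref{ss2.1} sets up the equations and Subsection \ref{ss2.2} gives pointwise bounds. In Subsection \ref{ss2.3} we show that $E$ tends to $\ell^2$. Subsection \ref{ss2.4} describes the loops whose energy is close to $\ell^2$. We use this to prove the upper bound in Subsection \ref{ss2.5}, and the lower bound and asymptotics in Subsection \ref{ss2.6}.

\subsection{Twisted wave maps} \label{ss2.1}

Let $\cP$ be the space of positive definite symmetric matrices of determinant one, with the metric $|\delta G|^2 = \frac14 \Tr ((G^{-1} \delta G)^2)$. It is a symmetric space of nonpositive curvature. A matrix $k$ of determinant $\pm 1$ acts isometrically by $G \cdot k = k^T G k$.

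If $G = F^T F$ then we represent the tangent vector coming from a variation $\delta F$ by the symmetric part $\sym(\delta F \, F^{-1})$. Its length is the Frobenius norm of this matrix. Along a curve $F(t)$, covariant differentiation is represented by
\begin{equation} \label{2.1}
D_t \xi = \xi_t - [\Omega, \xi],
\end{equation}
where $\Omega$ is the skew part of $F_t F^{-1}$. A traceless matrix $X$ gives the Killing field $X(G) = X^T G + GX$, which is represented by $\sym(FXF^{-1})$.

We write $u$ for $G$, regarded as a map into $\cP$. Put $\partial_\pm = \partial_t \pm \partial_\theta$, $u_\pm = \partial_\pm u$ and
\[
\nu = \eta + \frac{m-1}{2m} \log t.
\]
The vacuum equations for (\ref{1.1}) are
\begin{equation} \label{2.2}
D_- u_+ = D_+ u_- = - \frac{u_t}{t}, \qquad \partial_\pm \nu = \frac{t}{2} |u_\pm|^2.
\end{equation}
The periodicity of $\nu$ amounts to the constraint $\int \langle u_t, u_\theta \rangle = 0$. Hence $\int |u_\pm|^2 = E$.

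Put $K = \int |u_t|^2$ and $U = \int |u_\theta|^2$, so that $E = K+U$. From (\ref{2.2}),
\begin{equation} \label{2.3}
E' = - \frac{2K}{t}, \qquad (t^2 E)' = 2tU.
\end{equation}
If $\xi$ is an $H$-equivariant vector field along $u$ and $\Gamma = \int \langle u_t, \xi \rangle$ then
\begin{equation} \label{2.4}
\Gamma' + \frac{\Gamma}{t} = \int \langle u_t, D_t \xi \rangle - \int \langle u_\theta, D_\theta \xi \rangle.
\end{equation}

\begin{lem} \label{lem2.1}
Let $k$ be a real matrix with the same characteristic polynomial as $H$. Then $\inf_{G \in \cP} \dist(G, G \cdot k) = \ell$. If $\dist(I, I \cdot k) = \ell$ then $k$ is normal.
\end{lem}
\begin{proof}
We have $\dist(I, I \cdot k)^2 = \sum (\log s_i)^2$, where the $s_i$ are the singular values of $k$. By Weyl's inequalities, $(\log s_i)$ majorizes $(\log |\lambda_i|)$. So the sum is at least $\ell^2$. Equality forces the $s_i$ to be the $|\lambda_i|$, and then $k$ is normal by Schur's inequality. Replacing $I$ by $G$ amounts to conjugating $k$, and a real Jordan form can be conjugated arbitrarily close to a normal matrix.
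\end{proof}

It follows from (\ref{1.2}) that $U \ge \ell^2$. The displacement of the holonomy is used in the same way for the Ricci flow in \cite[Section 3]{LS}.

\subsection{{\it A priori} bounds} \label{ss2.2}

Let $A(t)$ be the maximum of $|u_+|$ and $|u_-|$ at time $t$.

\begin{lem} \label{lem2.2}
The function $A$ is nonincreasing, and $\big| \partial_\mp |u_\pm| \big| \le C/t$. Furthermore,
\begin{align}
\sqrt{t} \, A(t) & \le C + C \int_1^t \sqrt{E(s)/s} \, ds, \label{2.5} \\
\sqrt{t} \, |D_\pm u_\pm| & \le C + C \int_1^t \sqrt{s} \, A(s)^3 \, ds. \label{2.6}
\end{align}
Each higher covariant derivative of $u$ grows at most polynomially in $t$.
\end{lem}
\begin{proof}
Equation (\ref{2.2}) says that
\begin{equation} \label{2.7}
D_\mp (\sqrt{t} \, u_\pm) = - \frac{u_\mp}{2\sqrt{t}}.
\end{equation}
Integrating along characteristics and applying Gronwall's inequality shows that $A$ is nonincreasing. The bound on $\partial_\mp |u_\pm|$ then follows from (\ref{2.2}).

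During the time interval $[j,j+1]$, a characteristic of one family crosses each characteristic of the other family twice. So the integral of $|u_\mp|$ along such a piece of a $\partial_\mp$-characteristic is at most $\int |u_\mp(j,\cdot)| + C/j \le \sqrt{E(j)} + C/j$. Since $E(j) \le 4E(s)$ for $s \in [j,j+1]$, equation (\ref{2.7}) gives (\ref{2.5}).

Commuting derivatives in (\ref{2.2}) gives
\[
D_- (\sqrt{t} \, D_+ u_+) = \sqrt{t} \, R(u_-,u_+)u_+ + O(t^{-3/2}),
\]
where $R$ is the curvature tensor of $\cP$. This and its counterpart for $u_-$ imply (\ref{2.6}). As $R$ is parallel, $t^{-1/2} D_-(\sqrt{t} \, D_+^k u_+)$ is likewise a polynomial in $1/t$ and in the derivatives of $u$ of order at most $k$. The same is true of each mixed derivative of order $k+1$. The last assertion follows by induction.
\end{proof}

\subsection{Convergence of the energy} \label{ss2.3}

\begin{prop} \label{prop2.3}
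We have $\lim_{t \to \infty} E(t) = \ell^2$.
\end{prop}
\begin{proof}
By (\ref{2.3}), $E$ has a limit and $\int_1^\infty K \, dt/t < \infty$. Choose $t_j \to \infty$ with $\int_{t_j}^{t_j+1} K \, dt \to 0$. For each $j$, apply an isometry of $\cP$ to arrange that $u(t_j,0) = I$. This replaces $H$ by a conjugate $H_j$. The $H_j$ are bounded, since $\dist(I, I \cdot H_j)^2 \le E(1)$. After passing to a subsequence they converge to a matrix $H_\infty$ with the same characteristic polynomial.

Given $\delta > 0$, Lemma \ref{lem2.1} provides a $G_0$ with $\dist(G_0, G_0 \cdot H_\infty)^2 < \ell^2 + \delta$. Let $c_j$ be the broken geodesic with $c_j(i) = G_0 \cdot H_j^i$ for $i \in \Z$. For large $j$, its energy on $[0,1]$ is less than $\ell^2 + \delta$. On $[t_j,t_j+1]$ the distance from $u$ to $c_j$ is bounded independently of $j$. Hence $\xi = - \exp_u^{-1} c_j$ satisfies $|\xi| \le C$ and $|D_t \xi| \le C|u_t|$.

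Energy is convex along geodesic homotopies in $\cP$, so
\[
2 \int \langle u_\theta, D_\theta \xi \rangle \ge U - \ell^2 - \delta.
\]
Now (\ref{2.4}) gives $E - \ell^2 - \delta \le CK - 2\Gamma' - 2\Gamma/t$, where $|\Gamma| \le C \sqrt{K}$. Integrate against a translate of a fixed bump function, supported in $(t_j,t_j+1)$, and let $j \to \infty$. We obtain $\lim E \le \ell^2 + \delta$.
\end{proof}

\subsection{Loops of almost least energy} \label{ss2.4}

Replacing $u(t,\theta)$ by $u(kt,k\theta)$ corresponds to passing to a $k$-fold cover. It replaces $H$ by $H^k$, and it suffices to prove the estimates on such a cover. By Dirichlet's approximation theorem, we can therefore assume that every eigenvalue of $H$ has argument in $(-1,1)$.

The principal logarithm $Z$ of $H$ is then real and traceless. Write its Jordan decomposition as $Z = S+N$. Both $S$ and $N$ are polynomials in $H$. After a real change of basis, we can assume that $S$ is normal. Let $S_h$ and $S_e$ be its symmetric and skew parts, so that $|S_h| = \ell$.

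Let $L$ be the group of matrices of determinant $\pm 1$ that commute with $S$, and let $\fl$ be its Lie algebra. Since $S^T$ is a polynomial in $S$, both are invariant under transposition. Let $\fp$ be the space of traceless symmetric matrices and put $\fp_0 = \fp \cap \fl$. The orbit $\cP_0 = I \cdot L$ is totally geodesic. Let $\mathcal Y$ be the space of $y \in H^1(\R/\Z; \fp)$ whose mean is orthogonal to $\fp_0$, and write $\|y\|$ for the $H^1$-norm.

The map $w = u \cdot e^{-\theta Z}$ is periodic in $\theta$. Let $p(t)$ be the minimizer on $\cP_0$ of the uniformly convex function $\int \dist(\cdot, w(t,\theta))^2$. It is smooth in $t$. Lift it to a curve $f(t) \in L$ with $p = f^T f$ and
\[
\pi := f' f^{-1} \in \fp_0.
\]
Then
\begin{equation} \label{2.8}
u = F^T F, \qquad F = e^{y} f e^{\theta Z},
\end{equation}
for a unique $\fp$-valued function $y$. The first order condition for $p$ says that $y(t,\cdot) \in \mathcal Y$. Put $n = fNf^{-1}$.

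\begin{lem} \label{lem2.4}
As $t \to \infty$, we have $\|y\| + |n| \to 0$.
\end{lem}
\begin{proof}
Take any sequence $t_j \to \infty$ and write $u(t_j,0) = k_j^T k_j$. Along a subsequence, $k_j H k_j^{-1}$ converges. The limit is normal, by Proposition \ref{prop2.3} and Lemma \ref{lem2.1}. Evaluate the polynomials that give $N$ and $S$ on this sequence. We find that $k_j N k_j^{-1} \to 0$, and that $k_j S k_j^{-1}$ tends to a normal matrix with the same characteristic polynomial as $S$.

After multiplying the $k_j$ on the left by an orthogonal matrix, we have $k_j S k_j^{-1} \to S$. The conjugacy class of $S$ is an embedded submanifold, so $k_j = b_j f_j$ with $b_j \to I$ and $f_j \in L$. In particular, $f_j N f_j^{-1} \to 0$.

The endpoints of the curves $u(t_j,\theta) \cdot f_j^{-1}$, $\theta \in [0,1]$, tend to $I$ and $I \cdot e^S$. These points are at distance $\ell$, and the energies of the curves tend to $\ell^2$. Hence the curves converge in $H^1$ to the geodesic $I \cdot e^{\theta S}$. Equivalently, $w(t_j,\cdot) \cdot f_j^{-1} \to I$ in $H^1$. It follows that $p(t_j) \cdot f_j^{-1} \to I$, so $f(t_j) f_j^{-1}$ approaches the orthogonal group. Both assertions follow.
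\end{proof}

\begin{lem} \label{lem2.5}
There are a quadratic form $q$ on $\mathcal Y$, with $q(y) \ge c \|y\|^2$, and a smooth function $r$ near the origin of $\mathcal Y \times \fl$ so that for large $t$,
\begin{equation} \label{2.9}
U = \ell^2 + \tfrac12 |n|^2 + q(y) + r(y,n).
\end{equation}
The Taylor series of $r$ at the origin has no terms of degree less than three.
\end{lem}
\begin{proof}
In the frame (\ref{2.8}), $u_\theta$ is represented by
\begin{equation} \label{2.10}
\sym \left( (e^y)_\theta \, e^{-y} + e^y (S+n) e^{-y} \right).
\end{equation}
Thus $U = \mathcal U(y,n)$ for a fixed smooth function $\mathcal U$ on $\mathcal Y \times \fl$. When $n \in \fl$ is nilpotent we have $\Tr(n^2) = \Tr(S_h n) = 0$, so $\mathcal U(0,n) = \ell^2 + \frac12 |n|^2$.

The derivative of $\mathcal U$ in $y$ at $(0,n)$ is the inner product of the mean of $y$ with $[S+n, (S+n)^T]$. This commutator lies in $\fp_0$, so the derivative vanishes on $\mathcal Y$. The quadratic part of $\mathcal U(y,0)$ is
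\[
q(y) = \int \big| y_\theta + [y,S_e] \big|^2 + \big| [y,S_h] \big|^2.
\]
The eigenvalues of $\mathrm{ad}(S_e)$ have modulus less than $2$. Hence $q$ controls the $H^1$-norm of the nonzero Fourier modes. On constants, its kernel is $\fp_0$. So $q \ge c \|y\|^2$ on $\mathcal Y$, and we can take $r = \mathcal U(y,n) - \mathcal U(0,n) - q(y)$.
\end{proof}

Put $\epsilon = \sqrt{E - \ell^2}$. The commutator of two symmetric matrices is skew, so $u_t$ is represented by
\begin{equation} \label{2.11}
\sym \left( (e^y)_t \, e^{-y} + e^y \pi e^{-y} \right) = y_t + \pi + O \left( |y|^2 (|y_t| + |\pi|) \right).
\end{equation}
Also $y_t$ is $L^2$-orthogonal to $\fp_0$. Together with the two lemmas, this shows that for large $t$,
\begin{equation} \label{2.12}
\|y\| + |n| + \|y_t\|_{L^2} + |\pi| \le C\epsilon, \qquad K = \|y_t\|_{L^2}^2 + |\pi|^2 + O(\epsilon^4).
\end{equation}

\subsection{The rate of convergence} \label{ss2.5}

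\begin{lem} \label{lem2.6}
There is a smooth bounded curve $\beta(t) \in \fp_0$ with $|\beta'| \le C|\pi|$ and
\[
\langle [\beta,n], n \rangle \ge |n|^2, \qquad \langle \beta', \pi \rangle \le (d-1) |\pi|^2.
\]
\end{lem}
\begin{proof}
Let $P_j$ be the orthogonal projection onto $V_j = \ker n^j = f \ker N^j$. Since $V_j$ is invariant under $S$ and $S^T$, the projection commutes with $S$. Let $\beta$ be the traceless part of $P_1 + \cdots + P_{d-1}$.

Up to a common additive constant, $\beta$ equals $d-j$ on $V_j \cap V_{j-1}^\perp$. As $n V_j \subset V_{j-1}$, the matrix $n$ is a sum of eigenvectors of the symmetric operator $\mathrm{ad}(\beta)$, with eigenvalues at least one. This gives the first inequality. Next,
\[
P_j' = (I - P_j) \pi P_j + P_j \pi (I - P_j),
\]
which is an orthogonal projection of $\pi$. Hence $|P_j'| \le |\pi|$ and $\langle P_j', \pi \rangle \le |\pi|^2$.
\end{proof}

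\begin{proof}[Proof of Theorem \ref{thm1}.(i)]
Let $\xi$ be the variation field of $u$ obtained by replacing $(y,f)$ with $(e^s y, e^{s\beta} f)$ in (\ref{2.8}). It is represented by
\[
y + \sym(e^y \beta e^{-y}) = y + \beta + O(|y|^2).
\]
In particular, $\Gamma = \int \langle u_t, \xi \rangle$ is $O(\epsilon)$. The variation of $n$ is $[\beta,n]$. By Lemmas \ref{lem2.5} and \ref{lem2.6},
\[
\int \langle u_\theta, D_\theta \xi \rangle = \tfrac12 \langle [\beta,n], n \rangle + q(y) + O(\epsilon^3) \ge U - \ell^2 - C\epsilon^3.
\]
The matrix $\Omega$ of (\ref{2.1}) is $O(|y|(|y_t| + |\pi|))$. Using (\ref{2.11}), (\ref{2.12}) and $d \ge 2$, we get
\[
\int \langle u_t, D_t \xi \rangle = \|y_t\|_{L^2}^2 + \langle \pi, \beta' \rangle + O(\epsilon^3) \le (d-1) K + C\epsilon^3.
\]
Since $K + U - \ell^2 = \epsilon^2$, equation (\ref{2.4}) gives
\begin{equation} \label{2.13}
\Gamma' + \frac{\Gamma}{t} \le d \cdot K - \epsilon^2 + C\epsilon^3.
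\end{equation}

Define $x > 0$ by
\[
x^2 = \epsilon^2 + \frac{2}{d} \, \frac{\Gamma}{t} + \frac{C_0}{t^2},
\]
with $C_0$ so large that $x^2$ is comparable to $\epsilon^2 + t^{-2}$. Then $|x^2 - \epsilon^2| \le Cx/t$. When we differentiate, the terms involving $K$ in (\ref{2.3}) and (\ref{2.13}) cancel, leaving
\[
x' \le - \left( \frac1d - Cx \right) \frac{x}{t} + \frac{C}{t^2}.
\]
By Proposition \ref{prop2.3}, $x \to 0$. ODE comparison first gives $x = O(t^{-1/(2d)})$. Then $x/t$ is integrable, and a second comparison gives $x = O(t^{-1/d})$.
\end{proof}

\subsection{Conserved quantities} \label{ss2.6}

Let $X$ be a traceless matrix that commutes with $H$. Taking $\xi = X(u)$ in (\ref{2.4}) shows that
\begin{equation} \label{2.14}
t \int \langle u_t, X(u) \rangle = \frac{t}{2} \int \Tr(G^{-1} G_t X)
\end{equation}
is constant in $t$.

\begin{proof}[Proof of Theorem \ref{thm1}.(ii)]
Take $X = N^{d-1}$, so that (\ref{2.14}) equals $J/2$. The field $X(u)$ is represented by $\sym(e^y n^{d-1} e^{-y})$. By (\ref{2.12}), $|J| \le C t \epsilon^d$ for large $t$. As $E$ is nonincreasing, this gives the lower bound.

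The condition $J \neq 0$ is open. To see that it is dense, fix the initial loop $u$. The only constraint on $u_t$ is $L^2$-orthogonality to $u_\theta$. The field $X(u)$ is nowhere zero, because a nonzero nilpotent matrix is not skew. So if $J$ vanished for all admissible $u_t$ then we would have $u_\theta = bX(u)$ for some $b \in \R$. In that case $H e^{-bX}$ would fix a point of $\cP$, and hence be diagonalizable. This is impossible, since its unipotent part is $\exp(N - bN^{d-1})$ and $d \ge 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}.(iii)]
Here $Z = S$ and $\epsilon = O(t^{-1/2})$. The trace form is nondegenerate on $\fl$, so there is a $Q \in \fl$ such that (\ref{2.14}) equals $\Tr(QX)$ for all $X \in \fl$. At a given time, let $fXf^{-1}$ run over $\fp_0$. From (\ref{2.11}) and (\ref{2.12}),
\[
\pi = t^{-1} \sym(fQf^{-1}) + O(\epsilon^3).
\]
That is, the curve $p(t) \cdot t^{-Q}$ has speed $O(t^{-3/2})$. It is therefore within $O(t^{-1/2})$ of a limit $G_\infty$. Finally, $\dist(u, p \cdot e^{\theta Z}) = |y| = O(t^{-1/2})$.
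\end{proof}

\begin{remark}
The slow decay occurs in an explicit solution. Let $m = d \ge 3$, let $N$ have ones on the superdiagonal, and let $D(t)$ be the diagonal matrix with $D_{ii} = t^{(2i-d-1)/d}$. Substitution in the equation $(tG^{-1}G_t)_t = (tG^{-1}G_\theta)_\theta$ shows that
\[
G = D(t) \cdot \exp \left( \theta N + \frac{t^{2-2/d}}{2-2/d} \, N^{d-1} \right)
\]
is a solution. It satisfies the constraint, and has $E = \frac{d}{2} t^{-2/d} + O(t^{-2})$.
\end{remark}

\section{Unipotent holonomy} \label{sec3}

Throughout this section $\ell = 0$. The eigenvalues of $H$ are then roots of unity, by Kronecker's theorem. Passing to a finite cover, we assume that $H = e^N$. We will separate the waves from the spatially homogeneous motion, which may carry far more energy. Subsection \ref{ss3.1} constructs a ring of approximate solutions. Subsection \ref{ss3.2} shows that $t$ times the energy of the waves has a limit. Subsection \ref{ss3.3} treats the case when that limit is zero.

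\subsection{A ring of approximate solutions} \label{ss3.1}

We regard the periodic map $w = u \cdot e^{-\theta N}$ as matrix-valued, and extend the metric of $\cP$ to all positive definite matrices by the same formula. In matrix form the wave map equation is
\[
G_{tt} - G_{\theta\theta} + t^{-1} G_t = G_t G^{-1} G_t - G_\theta G^{-1} G_\theta.
\]
In terms of $w$, it becomes
\begin{equation} \label{3.1}
w_{tt} - w_{\theta\theta} = \mathcal Q(w; w_t, w_\theta, N, t^{-1}),
\end{equation}
where $\mathcal Q$ is a quadratic form in its last four arguments, with coefficients that are polynomial in $w$ and $w^{-1}$.

Put $\overline{w} = \int w$ and
\[
a(t)^2 = \int |w_\theta|^2 + |w_t - \overline{w}_t|^2,
\]
with the norms taken at $\overline{w}(t)$.

All of the constructions below are invariant under a constant change of basis. When making estimates near a large time $t_0$, we choose the basis so that $\overline{w}(t_0) = I$. By (\ref{2.12}), in such a basis
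\begin{equation} \label{3.2}
|N| \le C \sqrt{E(t_0)}, \qquad \text{and hence} \qquad a(t_0) \le C \sqrt{E(t_0)}.
\end{equation}
Theorem \ref{thm1}.(i) and (\ref{2.5}) give
\begin{equation} \label{3.3}
A = O(t^{-1/d} \log t).
\end{equation}
Put $\rho = t_0^{-1/(2d)}$. On any interval of fixed length around $t_0$, the quantities $w - I$, $w_t$, $w_\theta$, $N$ and $t^{-1}$ are then $O(\rho)$.

Write $\Delta \phi(t,\theta) = \phi(t+1,\theta) - \phi(t,\theta)$.

\begin{lem} \label{lem3.1}
For each $i \ge 0$, on any interval of fixed length around $t_0$ we have $\Delta^i w = O(\rho^i)$ and $\Delta^i \partial_\pm w = O(\rho^{i+1})$.
\end{lem}
\begin{proof}
This is true for $i=0$. Suppose that it is true up to order $i$. Since also $\Delta^j(t^{-1}) = O(\rho^{j+1})$, the product rule for differences gives $\Delta^i \mathcal Q = O(\rho^{i+2})$. A characteristic returns to its starting value of $\theta$, modulo one, after unit time. Thus
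\[
\Delta \partial_\pm w(t,\theta) = \int_0^1 \mathcal Q(t+s, \theta \mp s) \, ds, \qquad \Delta w(t,\theta) = \int_0^1 w_t(t+s,\theta) \, ds.
\]
Applying $\Delta^i$ to these identities completes the induction.
\end{proof}

Fix a large integer $k$. Choose $\kappa \in C_c^\infty(\R)$ so that
\begin{equation} \label{3.4}
\sum_{j \in \Z} \kappa(s+j) P(s+j) = P(0)
\end{equation}
for all $s$ and all polynomials $P$ of degree less than $k$. For example, take $\kappa(s) = \sum_{i=0}^{k-1} \chi(s-i) L_i(i-s)$, where the integer translates of $\chi \in C_c^\infty(\R)$ sum to one and the $L_i$ are the Lagrange polynomials for the nodes $0, \ldots, k-1$. Define
\begin{equation} \label{3.5}
W(t,\theta,s) = \sum_{j \in \Z} \kappa(s+j) \, w(t+s+j,\theta).
\end{equation}
This has period one in $s$ and in $\theta$, and is positive definite for large $t$.

\begin{lem} \label{lem3.2}
For each $s$, the function $W(\cdot,\cdot,s)$ satisfies (\ref{3.1}) at time $t_0$ up to an error $O(\rho^k)$.
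\end{lem}
\begin{proof}
Fix $\theta$ and $s$. Let $\Psi_j$ be the value of $(w, w_t, w_\theta, t^{-1})$ at $(t_0+s+j,\theta)$. By Lemma \ref{lem3.1} and Newton's interpolation formula, for the relevant $j$ we have $\Psi_j = P(s+j) + O(\rho^k)$. Here $P$ is a polynomial of degree less than $k$, whose $i$th derivative is $O(\rho^i)$ on bounded sets.

By (\ref{3.4}), $(W, W_t, W_\theta, t_0^{-1}) = P(0) + O(\rho^k)$. For the last entry we have also used the Taylor expansion of $t^{-1}$. The $k$th derivative of $\mathcal Q \circ P$ is $O(\rho^k)$. Hence Taylor's theorem and (\ref{3.4}) give
\[
W_{tt} - W_{\theta\theta} = \sum_j \kappa(s+j) \mathcal Q(\Psi_j) = \mathcal Q(P(0)) + O(\rho^k). \qedhere
\]
\end{proof}

\subsection{An adiabatic invariant} \label{ss3.2}

\begin{prop} \label{prop3.3}
The limit $\cI = \lim_{t \to \infty} t \, a(t)^2$ exists and is finite. If $\cI = 0$ then $a = O(t^{-\infty})$.
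\end{prop}
\begin{proof}
Put
\[
I_k(t) = t \int_0^1 \!\! \int_0^1 \langle W_t, W_s \rangle_W \, d\theta \, ds.
\]
Apply the computation behind (\ref{2.4}) to $W \cdot e^{\theta N}$, with $\xi$ its $s$-derivative. By Lemma \ref{lem3.2}, at time $t_0$,
\[
I_k' = \frac{t_0}{2} \int_0^1 \!\! \int_0^1 \partial_s \left( |W_t|_W^2 - |W_\theta + N(W)|_W^2 \right) d\theta \, ds + O(t_0 \rho^k).
\]
The integral vanishes by periodicity in $s$. So when $k > 4d$, the function $I_k$ has a finite limit and
\begin{equation} \label{3.6}
I_k(t) = I_k(\infty) + O \big( t^{2 - k/(2d)} \big).
\end{equation}

We now compare $I_k(t_0)$ with $a = a(t_0)$. Let $w_0$ be the $\theta$-independent solution of (\ref{3.1}) with data $(\overline{w}, \overline{w}_t)$ at time $t_0$. Differentiating its ODE shows that its $i$th derivative is $O(\rho^i)$ on intervals of fixed length. Let $z$ solve $z_{tt} = z_{\theta\theta}$ with data $(w - \overline{w}, w_t - \overline{w}_t)$ at time $t_0$. These data have mean zero, so $z$ has period one in $t$ and
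\[
\int_0^1 \!\! \int_0^1 |z_t(t_0+s,\theta)|^2 \, d\theta \, ds = \frac{a^2}{2}.
\]

The difference $\zeta = w - w_0$ satisfies $|\zeta_{tt} - \zeta_{\theta\theta}| \le C\rho (|\zeta| + |\zeta_t| + |\zeta_\theta|)$. By the energy estimate, $\zeta - z$ and its first derivatives are $O(\rho a)$ in $L^2(d\theta)$, on intervals of fixed length. We insert $w = w_0 + z + (\zeta - z)$ into (\ref{3.5}) and use (\ref{3.4}). At $t = t_0$ this gives
\[
W = w_0(t) + z(t+s,\theta) + O(\rho a + \rho^k),
\]
in $L^2(d\theta)$, together with first derivatives in $t$, $\theta$ and $s$.

In particular, $|W - I| \le C(a + \rho^k)$. As $W_t = O(\rho)$, replacing the metric at $W$ by the metric at $I$ changes $I_k/t_0$ by $O(\rho a^2 + \rho^k)$. After this replacement, the term $\langle w_0', W_s \rangle$ integrates to zero in $s$. What remains is
\begin{equation} \label{3.7}
2 I_k(t_0) = t_0 \, a^2 (1 + O(\rho)) + O(t_0 \rho^k).
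\end{equation}
Equations (\ref{3.6}) and (\ref{3.7}) show that $\cI$ exists and equals $2I_k(\infty)$ for all large $k$. If it is zero, they give $t a^2 = O(t^{2-k/(2d)})$ for all such $k$.
\end{proof}

By (\ref{3.2}), if $\cI > 0$ then $\liminf tE > 0$.

\subsection{Vanishing invariant} \label{ss3.3}

\begin{prop} \label{prop3.4}
Suppose that $\cI = 0$. Then, uniformly in $\theta$,
\begin{equation} \label{3.8}
|u_\pm|^2 = E + O(t^{-\infty}), \qquad |D_\pm u_\pm| \le C(E + t^{-2}).
\end{equation}
If in addition $E = O(t^{-1})$ then $w$ and $\eta$ are independent of $\theta$, we have $|u_\pm|^2 = E$, and the spacetime is locally homogeneous.
\end{prop}
\begin{proof}
Interpolate between $a = O(t^{-\infty})$ and the polynomial bounds of Lemma \ref{lem2.2}, on unit time intervals. We find that $w_\theta$ and all of its derivatives are $O(t^{-\infty})$. So $\partial_\theta |u_\pm|^2 = O(t^{-\infty})$, which gives the first estimate.

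The field $Y = u_\theta - N(u) = w_\theta \cdot e^{\theta N}$ and its covariant derivatives are also $O(t^{-\infty})$. By (\ref{3.2}), the covariant derivative of the Killing field $N$ is $O(\sqrt{E})$ along $u$. Hence $D_t u_\theta$ and $D_\theta u_\theta$ are $O(E) + O(t^{-\infty})$. Together with $D_t u_t = D_\theta u_\theta - u_t/t$, this gives the second estimate.

Translations in $\theta$ and isometries of $\cP$ preserve the wave map equation. So $Y$ solves the linearized equation, which has the form
\[
D_\mp D_\pm Y = - t^{-1} D_t Y + O(A^2 |Y|).
\]
Moreover, $D_\theta Y$ corresponds to $w_{\theta\theta} + O(\rho |w_\theta|)$. Since $w_\theta$ has mean zero, Wirtinger's inequality gives $\|Y\|_{L^2} \le C \|D_\theta Y\|_{L^2}$ for large $t$. Thus $\mathcal E = \int |D_+ Y|^2 + |D_- Y|^2$ satisfies
\[
\mathcal E' \ge - C (t^{-1} + A^2) \, \mathcal E.
\]
If $E = O(t^{-1})$ then $A^2 = O(t^{-1})$, by (\ref{3.8}). So $t^{C} \mathcal E$ is eventually nondecreasing for some $C$. As $\mathcal E = O(t^{-\infty})$, it follows that $Y$ vanishes for large $t$, and then for all $t$ by uniqueness.

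Now $w$ is independent of $\theta$, so $|u_\pm|^2 = E$. By (\ref{2.2}), $\eta_\theta = 0$. The maps $(t,\theta,x) \mapsto (t, \theta+s, e^{-sN}x)$ are then isometries of the universal cover. With the translations in $x$, they act transitively on the slices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}.(iv)]
If $\cI > 0$ then $\liminf tE > 0$. If $\cI = 0$ and the spacetime is not locally homogeneous then $tE$ is unbounded, by Proposition \ref{prop3.4}. When $d=2$, part (i) rules out the second alternative.
\end{proof}

\section{Spacetime geometry} \label{sec4}

We prove completeness in Subsection \ref{ss4.1}, bound the proper time in Subsection \ref{ss4.2} and estimate the curvature in Subsection \ref{ss4.3}. Since $t^2 E$ is nondecreasing, every solution falls into one of four cases:
\begin{enumerate}
\item[(a)] $\ell > 0$;
\item[(b)] $\ell = 0$ and $\cI > 0$;
\item[(c)] $\ell = 0$, $\cI = 0$ and $t^2 E \to \infty$;
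\item[(d)] $t^2 E$ is bounded.
\end{enumerate}
In cases (a) and (b) we have $tE \ge c$. In case (d) we have $\ell = \cI = 0$, and all of the conclusions of Proposition \ref{prop3.4} hold.

Along a causal curve, put $v = d\theta/dt \in [-1,1]$. During a time interval of length $h$, the increments of $t+\theta$ and $t-\theta$ are nonnegative and sum to $2h$. So one of them is at least $h$. By Lemma \ref{lem2.2}, on a unit time interval $|u_\pm|$ is a function of $t \pm \theta$ alone, up to an error $O(t^{-1})$.

\subsection{Geodesic completeness} \label{ss4.1}

\begin{lem} \label{lem4.1}
Along a future-directed causal geodesic, let $\dot t$ be the derivative of $t$ with respect to an affine parameter. Then
\begin{equation} \label{4.1}
- \frac{d \log \dot t}{dt} \ge \frac{t}{4} \sum_\pm (1 \pm v)^2 |u_\pm|^2 - \frac{1+v^2}{2t} - (1-v^2) |u_t|.
\end{equation}
\end{lem}
\begin{proof}
The velocity is $\frac12 \dot t \, \big( (1+v)\partial_+ + (1-v)\partial_- \big) + V$, where $V$ is tangent to the torus and $|V|^2 \le e^{2\eta} \dot t^2 (1-v^2)$. The nonzero components of the Hessian of $t$ are
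\[
\nabla^2 t(\partial_\pm, \partial_\pm) = -2 \partial_\pm \eta \le - t|u_\pm|^2 + t^{-1}
\]
and
\[
\nabla^2 t(V,V) = - \tfrac12 e^{-2\eta} \, \partial_t (t^{2/m} G)(V,V) \le e^{-2\eta} |u_t| \, |V|^2.
\]
Evaluating the Hessian on the velocity gives $\ddot t$. Divide by $\dot t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}.(i)]
The time slices are compact Cauchy surfaces, so $t \to \infty$ along a future inextendible causal geodesic. It suffices to show that $\dot t \le Ct$.

In case (d), put $x = t\sqrt{E}$. Since $|u_\pm|^2 = E$, the right-hand side of (\ref{4.1}) is at least
\[
\frac1t \left( \frac{(1+v^2)(x^2-1)}{2} - (1-v^2) x \right).
\]
The expression in parentheses is affine in $v^2$, and is at least $-1$ for $v^2 = 0$ and for $v^2 = 1$. Thus $\dot t \le Ct$.

In the other cases, $tE/A \to \infty$. This is clear in case (a). It follows from (\ref{3.3}) in case (b), and from (\ref{3.8}) in case (c). Now
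\[
(1-v^2)|u_t| \le \sum_\pm (1 \pm v)|u_\pm| \le \frac{t}{8} \sum_\pm (1 \pm v)^2 |u_\pm|^2 + \frac4t,
\]
so (\ref{4.1}) implies that
\begin{equation} \label{4.2}
- \frac{d \log \dot t}{dt} \ge \frac{t}{8} \sum_\pm (1 \pm v)^2 |u_\pm|^2 - \frac5t.
\end{equation}
On $[j,j+1]$, choose the sign for which $t \pm \theta$ increases by at least one. For large $j$,
\[
\int_j^{j+1} (1 \pm v) |u_\pm| \, dt \ge \int |u_\pm(j,\cdot)| - \frac{C}{j} \ge \frac{E(j)}{A(j)} - \frac{C}{j} \ge \frac{7}{j}.
\]
By the Cauchy-Schwarz inequality, the right-hand side of (\ref{4.2}) then has positive integral over $[j,j+1]$. It is also pointwise at least $-5/t$. So $\dot t$ is bounded.
\end{proof}

\subsection{Proper time} \label{ss4.2}

The length of a causal curve is at most $\int e^\eta \, dt$. Along the curve,
\begin{equation} \label{4.3}
\frac{d\nu}{dt} = \frac{t}{4} \sum_\pm (1 \pm v) |u_\pm|^2 \ge 0,
\end{equation}
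and for $s \le t$,
\begin{equation} \label{4.4}
e^{\eta(s) - \eta(t)} \le (t/s)^{1/2} e^{\nu(s) - \nu(t)}.
\end{equation}

\begin{lem} \label{lem4.2}
For large $t$, we have
\[
\tau e^{-\eta} \le
\begin{cases}
C t^{-2/d} & \text{in case (a)}, \\
C (tE)^{-1} & \text{in cases (b) and (c)}, \\
2t & \text{in case (d)}.
\end{cases}
\]
\end{lem}
\begin{proof}
The last bound follows by integrating (\ref{4.4}). In case (c), equations (\ref{3.8}) and (\ref{4.3}) and the monotonicity of $E$ give
\[
\nu(t) - \nu(s) \ge \tfrac14 E(t) (t^2 - s^2) - C.
\]
Integrating (\ref{4.4}) separately over $[1,t/2]$ and $[t/2,t]$ gives the claim.

In cases (a) and (b), put $\sigma(t) = \max_\pm \int \big( |u_\pm| - \sqrt{E} \big)^2$. In case (a), equations (\ref{2.10})-(\ref{2.12}) show that $u_\pm$ is within $C\epsilon$ of $\pm S_h$ in $L^2$. So $\sigma \le Ct^{-2/d}$. In case (b), $|u_\pm|$ is within $Ca$ in $L^2$ of the constant $|\overline{w}_t \pm N(\overline{w})|$. So $\sigma \le Ca^2 \le C/t$, by Proposition \ref{prop3.3}. It remains to show that
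\begin{equation} \label{4.5}
\tau e^{-\eta} \le C \, \frac{\sigma + t^{-1}}{E}.
\end{equation}

Let $h \le 1$. Integrate (\ref{4.3}) over $[t-h,t]$, keeping the sign for which $t \pm \theta$ increases by at least $h$. Using $|u_\pm|^2 \ge \frac12 E - (|u_\pm| - \sqrt{E})^2$, we obtain
\begin{equation} \label{4.6}
\nu(t) - \nu(t-h) \ge \frac{t}{8} \left( \frac{hE}{2} - 2\sigma \right) - C.
\end{equation}
When $h \ge 8\sigma/E$, this is at least $tEh/32 - C$. So the integral of (\ref{4.4}) over $[t-1,t]$ obeys the bound (\ref{4.5}).

Similarly, on any late interval $[s,s+1]$ the function $\nu$ increases by at least $\frac{s}{4} \big( \sqrt{E(s)} - C/s \big)^2$, which is bounded below by a positive constant. Also $t/s \le 1+t-s$. So the integral of (\ref{4.4}) over $[1,t-1]$ is at most $Ce^{\nu(t-1) - \nu(t)}$. If $8\sigma \ge E$ then this obeys the bound (\ref{4.5}) because $\nu$ is nondecreasing. Otherwise it does so by (\ref{4.6}) with $h=1$.
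\end{proof}

\subsection{Curvature decay} \label{ss4.3}

\begin{lem} \label{lem4.3}
We have
\begin{equation} \label{4.7}
e^{2\eta} |\Rm| \le C \left( |D_+ u_+| + |D_- u_-| + tA^3 + A^2 + t^{-2} \right).
\end{equation}
\end{lem}
\begin{proof}
The second fundamental forms of the tori, in the directions $\partial_\pm$, are represented up to sign by $u_\pm + (mt)^{-1} I$. The horizontal distribution of (\ref{1.1}) is integrable. So the components of $e^{2\eta} \Rm$ are linear combinations of products of two of these forms, their first covariant derivatives, and $\partial_+ \partial_- \eta$. By (\ref{2.2}), the Christoffel symbols of the $(t,\theta)$-plane are $O(tA^2 + t^{-1})$, while $\partial_+ \partial_- \eta = O(A^2 + t^{-2})$ and $D_\mp u_\pm = O(A/t)$. Collecting terms gives (\ref{4.7}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}.(ii)]
We combine Lemmas \ref{lem4.2} and \ref{lem4.3} in each of the four cases.

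In case (a), the hypothesis gives $d \le 3$. By Lemma \ref{lem2.2}, the right-hand side of (\ref{4.7}) is $O(t)$. Hence $\tau^2 |\Rm| \le C t^{1-4/d} \to 0$.

In case (b), put $M = tE(t) \ge c$ and $B = \max_{s \le t} sE(s)$. Equation (\ref{2.5}) gives $\sqrt{s} \, A(s) \le C \sqrt{B} \log t$ for $s \le t$. Using (\ref{2.6}), we obtain
\begin{equation} \label{4.8}
\tau^2 |\Rm| \le C M^{-2} B^{3/2} t^{-1/2} (\log t)^4.
\end{equation}
If $d \le 3$ then $sE(s) \le Cs^{1/3}$, by Theorem \ref{thm1}.(i). Also $sE(s) \le Mt/s$ for $s \le t$, by (\ref{2.3}). Taking a weighted geometric mean gives $B \le C(Mt)^{1/4}$. So (\ref{4.8}) is $O(t^{-1/8} (\log t)^4)$. If instead $d \ge 4$ and $J \neq 0$ then $E$ is comparable to $t^{-2/d}$. So $B \le CM$, and (\ref{4.8}) again tends to zero.

In case (c), equation (\ref{3.8}) shows that the right-hand side of (\ref{4.7}) is $O(tE^{3/2})$. Hence $\tau^2 |\Rm| \le C (t^2 E)^{-1/2} \to 0$.

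In case (d), the right-hand side of (\ref{4.7}) is $O(t^{-2})$, so $\tau^2 |\Rm|$ is bounded. This is the only case in which it may fail to tend to zero, and here the spacetime is locally homogeneous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} M. Anderson, {\em On long-time evolution in general relativity and geometrization of 3-manifolds}, Comm. Math. Phys. 222 (2001).

\bibitem{GV} V. Gelfreich and A. Vieiro, {\em Interpolating vector fields for near identity maps and averaging}, Nonlinearity 31 (2018).

\bibitem{Gowdy} R. Gowdy, {\em Vacuum spacetimes with two-parameter spacelike isometry groups and compact invariant hypersurfaces: topologies and boundary conditions}, Ann. Physics 83 (1974).

\bibitem{Kruskal} M. Kruskal, {\em Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys. 3 (1962).

\bibitem{Lott} J. Lott, {\em Collapsing in the Einstein flow}, Ann. Henri Poincar\'e 19 (2018).

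\bibitem{LS} J. Lott and N. Sesum, {\em Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014).

\bibitem{Moncrief} V. Moncrief, {\em Global properties of Gowdy spacetimes with $T^3 \times \R$ topology}, Ann. Physics 132 (1981).

\bibitem{Narita} M. Narita, {\em Global properties of higher-dimensional cosmological spacetimes}, Classical Quantum Gravity 21 (2004).

\bibitem{Rendall} A. Rendall, {\em Existence of constant mean curvature foliations in spacetimes with two-dimensional local symmetry}, Comm. Math. Phys. 189 (1997).

\bibitem{R1} H. Ringstr\"om, {\em On a wave map equation arising in general relativity}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{R2} H. Ringstr\"om, {\em On curvature decay in expanding cosmological models}, Comm. Math. Phys. 264 (2006).

\bibitem{R3} H. Ringstr\"om, {\em On the $T^3$-Gowdy symmetric Einstein-Maxwell equations}, Ann. Henri Poincar\'e 7 (2006).

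\bibitem{Tanimoto} M. Tanimoto, {\em Locally $U(1) \times U(1)$ symmetric cosmological models}, Classical Quantum Gravity 18 (2001).

\end{thebibliography}
\end{document}
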